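\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redthm}{Reduction Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\VC}{\mathrm{VCyc}}
\newcommand{\Sp}{\mathrm{Sp}^{\omega}}
\newcommand{\FICs}{\mathrm{FIC}_\infty}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Perf}{Perf}
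\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The optimal family in the Farrell--Jones conjecture]{The optimal family in the Farrell--Jones isomorphism conjecture for $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fibered Isomorphism Conjecture (FIC) for the stable topological pseudoisotopy functor is known for $3$-manifold groups and their finite wreath products, with respect to the family of virtually cyclic subgroups. We find all the families for which it is true. A family works if and only if it contains the finite hyperelementary subgroups and the subgroups $Q\rtimes\Z$ in which $Q$ is a finite $q$-group and the action has $q$-power order.

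We answer the same question for $K$-theory with coefficients in stable $\infty$-categories. There exactly one further type of finite group is needed, and the resulting class of finite groups lies strictly between the hyperelementary groups and the Dress groups. Both answers apply to every group which satisfies the usual form of the conjecture.
\end{abstract}

\keywords{$3$-manifold, fibered isomorphism conjecture, pseudoisotopy, induction theorem, Burnside ring}
\subjclass[2020]{Primary: 19D10, 57N37. Secondary: 19A22, 19D35.}
\maketitle
\tableofcontents

\section{Introduction}

The Fibered Isomorphism Conjecture (FIC) of Farrell and Jones \cite{FJ} describes the stable pseudoisotopy spectrum of a space in terms of the covers which correspond to virtually cyclic subgroups. The Main Theorem of Roushon \cite{R1} establishes it, together with its version for finite wreath products, for closed $3$-manifolds whose fundamental group has a suitable quotient. That theorem assumes the FIC for the so-called $B$-groups, and the assumption was removed in \cite{R2}. The conjecture is now known for all $3$-manifold groups: in $K$- and $L$-theory \cite{BFL}, in $A$-theory and pseudoisotopy \cite{ELPUW}, and with coefficients in $\infty$-categories \cite{BKW}.

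The conjecture also involves a family of subgroups, and it becomes stronger as the family shrinks. For $K$-theory with coefficients in additive categories, two reductions are known. Hyperelementary subgroups suffice (\cite{BL}, \cite{Q}, \cite{BFL}), and groups which map onto the infinite dihedral group can be omitted (\cite{DKR}, \cite{DQR}). The first reduction rests on Swan's induction theorem for integral representations, which is not available over the sphere spectrum. For pseudoisotopy and for $\infty$-categories, Ullmann and Winges \cite{UW} and Bunke, Kasprowski and Winges \cite{BKW} use instead the larger class of \emph{Dress groups}. These are the finite groups $D$ with a series $P\lhd C\lhd D$ in which $C/P$ is cyclic and $P$ and $D/C$ have prime power order. As far as we know, no family has been shown to be optimal in any of these settings.

In this paper we determine the optimal family. For pseudoisotopy it consists of the finite hyperelementary groups and certain groups $Q\rtimes\Z$. For stable $\infty$-categories one must add certain extensions of abelian groups by groups of prime power order. Thus the Dress family is too large in both settings, and hyperelementary induction is false in the second. We do not treat $L$-theory.

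The proof has two halves. The first is a Reduction Theorem for arbitrary groups. Its starting point is that a class in the $K$-theory of a crossed product by $G$ comes from a finite subcomplex of $BG$, over which a multiple of the regular representation of a finite quotient is a trivial bundle. The associated flag bundle is then trivial too, and this gives an induction theorem with no hypothesis on the coefficients. Flag manifolds are used in a related way by Becker and Gottlieb \cite{BG}, and by Clausen, Mathew, Naumann and Noel \cite{CMNN} for modules over $MU$. The second half shows by examples that none of the remaining groups can be omitted. For the additional groups the coefficients are torsion modules over Lubin--Tate spectra. This choice was suggested by the role of abelian subgroups in \cite{HKR} and \cite{CMNN}.

\section{Statement of the FIC and related results}\label{sec:fic}

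A \emph{family} of subgroups is a nonempty collection closed under conjugation and passage to subgroups. We write $\Fin$ and $\VC$ for the finite and the virtually cyclic subgroups. The restriction of a family to a subgroup is denoted by the same letter. The letters $p,q,\ell$ always denote primes.

By a \emph{category} we mean a small idempotent complete stable $\infty$-category, and $K$ denotes nonconnective $K$-theory. We write $\Sp$ for the finite spectra and $\Perf(R)$ for the perfect $R$-modules. A \emph{$G$-category} is a category with an action of the group $G$; the action is trivial unless we specify one.

For a $G$-category $\cC$ and $L\le G$, let $\cC_{hL}$ be the colimit of $\cC$ over $BL$. It consists of the compact objects of $\Ind(\cC)^{hL}$. It is generated by the objects induced from $\cC$, and the mapping spectrum between the objects induced from $x$ and $y$ is $\bigoplus_{g\in L}\map(x,gy)$. For example $\Perf(R)_{hL}=\Perf(R\rtimes L)$. The functor $\cC\mapsto\cC_{hL}$ preserves filtered colimits and Karoubi (localization) sequences. For a $G$-space $X$, let $X\otimes\cC$ be the colimit of the constant diagram $\cC$ over $X$, with the diagonal action.

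Let $K^G(-;\cC)$ be the spectrum-valued $G$-homology theory with value $K((G/L\otimes\cC)_{hG})=K(\cC_{hL})$ on $G/L$. For a family $\cF$ with classifying space $E_\cF G$, put
\[
\Ob^G_\cF(\cC)=\operatorname{cofib}\bigl(K^G(E_\cF G;\cC)\to K(\cC_{hG})\bigr).
\]
When $G\neq 1$ and $\cF$ is the family of all proper subgroups, we write $\Phi^G(\cC)$ for this spectrum.

\begin{defn}
The \emph{FIC is true for $(G,\cF)$} if, for every free $G$-CW-complex $X$, the assembly map relative to $\cF$ for the functor $G/L\mapsto\mathcal P(X/L)$ is an equivalence. Here $\mathcal P$ is the nonconnective stable topological pseudoisotopy spectrum. We say that the \emph{$\FICs$ is true for $(G,\cF)$} if $\Ob^G_\cF(\cC)=0$ for every $G$-category $\cC$.
\end{defn}

For $\cF=\VC$ the FIC is the conjecture of \cite{FJ}, and one may replace $\mathcal P$ by nonconnective $A$-theory for any $\cF$; see \cite[Sections 2 and 3]{ELPUW}. Since $A(X/L)=K((X\otimes\Sp)_{hL})$ (see \cite[Section 1]{BKW}), the FIC for $(G,\cF)$ says that $\Ob^G_\cF(X\otimes\Sp)=0$ for all $X$.

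We call a $G$-category \emph{connective} if it is generated by an invariant set of objects with connective mapping spectra. The categories $X\otimes\Sp$ are connective.

\begin{thm}[{\cite[Theorem 1.7]{BKW}}]\label{known}
Let $M$ be a connected $3$-manifold, $F$ a finite group and $\Gamma\le\pi_1(M)\wr F$. Then the $\FICs$ is true for $(\Gamma,\VC)$.
\end{thm}

The next lemma records the standard induction and transitivity principles.

\begin{lemma}\label{trans}
\begin{enumerate}
\item Let $\psi:G\to G'$ be a homomorphism, $\psi_!$ the left adjoint of restriction along $\psi$, and $\psi^*\cF=\{L:\psi(L)\in\cF\}$. Then $\Ob^{G'}_\cF(\psi_!\cC)\simeq\Ob^G_{\psi^*\cF}(\cC)$. Also $\psi_!(X\otimes\Sp)\simeq(G'\times_GX)\otimes\Sp$.
\item Let $\cF\subset\cF'$. The fiber of $\Ob^G_\cF(\cC)\to\Ob^G_{\cF'}(\cC)$ has an exhaustive filtration, natural in $\cC$, whose quotients are sums of suspensions of the spectra $\Ob^G_\cF(G/L\otimes\cC)\simeq\Ob^L_\cF(\cC)$ with $L\in\cF'$.
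\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection formula identifies $K^{G'}(Z;\psi_!\cC)$ with $K^G(\psi^*Z;\cC)$. (2) Use $E_\cF G\simeq E_\cF G\times E_{\cF'}G$ and the skeleta of $E_{\cF'}G$.
\end{proof}

The following is the argument of \cite{DQR} in the setting of \cite{BKW}.

\begin{prop}\label{dihedral}
The $\FICs$ is true for $D_\infty$ and its family of cyclic subgroups.
\end{prop}

\begin{proof}
By the theorem on finitely $\cF$-amenable groups \cite[Section 5]{BKW}, the following data suffice: an action of the group on a compact absolute retract $Z$; a finite-dimensional simplicial complex $W$ with a simplicial action whose isotropy groups lie in the family; and maps $f_n:Z\to W$ such that $\sup_zd(f_n(gz),gf_n(z))\to0$ for each $g$, in the $\ell^1$-metric.

Take $Z=[-\infty,\infty]$, and let $W$ be the join of the triangulated line with $\{\pm\infty\}$. Let $\lambda(r)$ be $0$ for $r\le1$, $r-1$ for $1\le r\le2$, and $1$ for $r\ge2$. In join coordinates put
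\[
f_n(z)=(1-\lambda(|z|/n))\,[z]+\lambda(|z|/n)\,[\operatorname{sign}(z)\infty].
\]
For fixed $g$ the difference $|gz|-|z|$ is bounded, so the supremum is $O(1/n)$.
\end{proof}

For an automorphism $\alpha$ of a category $\cD$, let $\Nil_\alpha(\cD)$ be the category of pairs $(x,f:x\to\alpha x)$ such that some iterate $f^{(m)}:x\to\alpha^mx$ is null. Let $\widetilde K\Nil_\alpha(\cD)$ be the cofiber of the map on $K$-theory induced by $x\mapsto(x,0)$.

\begin{thm}[{\cite[Theorem A]{KK}}]\label{bhs}
For a $\Z$-category $\cD$ with generating automorphism $\alpha$, there is a natural equivalence
$\Ob^\Z_{\Fin}(\cD)\simeq\Sigma\widetilde K\Nil_\alpha(\cD)\oplus\Sigma\widetilde K\Nil_{\alpha^{-1}}(\cD)$.
\end{thm}

Let $\cC\{\ell\}\subset\cC$ be the subcategory of objects killed by a power of $\ell$. There is a Karoubi sequence $\cC\{\ell\}\to\cC\to\cC[1/\ell]$. The next lemma is a variant of an argument of Waldhausen \cite{Wa}.

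\begin{lemma}\label{wald}
If a map $R\to R'$ of connective ring spectra is an isomorphism on $\pi_0$, then $K(\Perf(R)\{\ell\})\to K(\Perf(R')\{\ell\})$ is an equivalence after inverting $\ell$.
\end{lemma}

\begin{proof}
We may assume $R'=\pi_0R$. Put $R''=R[1/\ell]\times_{R'[1/\ell]}R'$. The map $R''\to R'$ is an equivalence modulo $\ell$, so $\Perf(R'')\{\ell\}\simeq\Perf(R')\{\ell\}$. Also $R[1/\ell]\simeq R''[1/\ell]$. By the localization sequence, it remains to compare $K(R)$ with $K(R'')$.

Since $\pi_0R=\pi_0R''$, the groups $K_i$ agree for $i\le0$ \cite[Theorem 9.53]{BGT}. The fiber of $BGL(R)\to BGL(R'')$ is connected and nilpotent, and its homotopy groups are $\ell$-primary torsion. So this map is a $\Z[1/\ell]$-homology equivalence. The plus constructions are $H$-spaces, so the higher $K$-groups agree after inverting $\ell$.
\end{proof}

\section{Statement of the Reduction Theorem: reduction of the family}

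\begin{defn}
In each of the following types of groups, $Q$ is a finite $q$-group for some prime $q$. The groups $Q$, $C$, $P$ may be trivial.
\begin{itemize}
\item[(H1)] $C\rtimes Q$, where $C$ is finite cyclic of order prime to $q$. These are the finite hyperelementary groups.
\item[(H2)] $Q\rtimes\Z$, where the action has $q$-power order.
\item[(H3)] $(P\times C)\rtimes Q$, where $P$ is a finite abelian $p$-group with $p\ne q$, the group $C$ is finite cyclic of order prime to $pq$, and $Q$ acts on $C$ through powers of the automorphism $c\mapsto c^p$. The action on $P$ is arbitrary.
\end{itemize}
Let $\cH$ consist of the groups of types (H1) and (H2), and let $\cH^+$ consist of the groups of all three types.
\end{defn}

Both classes are closed under passage to subgroups, so they define families in every group.

\begin{redthm}
Let $G$ be any group and $\cC$ a $G$-category. Then $\Ob^G_{\cH^+}(\cC)\to\Ob^G_{\VC}(\cC)$ is an equivalence. If $\cC$ is connective, then $\Ob^G_{\cH}(\cC)\to\Ob^G_{\VC}(\cC)$ is an equivalence.
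\end{redthm}

\begin{exm}
The group $A_4$ lies in $\cH^+$ but not in $\cH$. The Dress groups $S_4$ and $SL_2(\F_3)$ lie in neither class. If $\Z/7\rtimes\Z/3$ is nonabelian, then $(\Z/p)^2\times(\Z/7\rtimes\Z/3)$ lies in $\cH^+$ for $p=2$ but not for $p=13$.
\end{exm}

\section{Statements of theorems and proofs of basic results: the optimal FIC for $3$-manifold groups}

The next two theorems show that the Reduction Theorem cannot be improved.

\begin{thm}\label{lower1}
Every group in $\cH$ is a quotient of a nontrivial group $\tilde H$ for which $\Phi^{\tilde H}(\Sp)\ne0$ and $\Phi^{\tilde H}(\Perf(\Z))\ne0$.
\end{thm}

\begin{thm}\label{lower2}
Every group of type \textup{(H3)} is a quotient of a nontrivial finite group $\tilde H$ for which $\Phi^{\tilde H}(\cC)\ne0$ for some $\tilde H$-category $\cC$.
\end{thm}

\begin{mainthm}
Let $M$ be any connected $3$-manifold, $F$ a finite group, $\Gamma$ a subgroup of $\pi_1(M)\wr F$, and $\cF$ a family of subgroups of $\Gamma$.
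\begin{enumerate}
\item The FIC is true for $(\Gamma,\cF)$ if and only if $\cF$ contains every subgroup of $\Gamma$ which lies in $\cH$.
\item The $\FICs$ is true for $(\Gamma,\cF)$ if and only if $\cF$ contains every subgroup of $\Gamma$ which lies in $\cH^+$.
\end{enumerate}
\end{mainthm}

\begin{proof}
We prove (1). Suppose $\cH\subset\cF$ and let $\cC=X\otimes\Sp$. By Theorem \ref{known} and the Reduction Theorem, $\Ob^L_\cH(\cC)=0$ for every $L\le\Gamma$. Lemma \ref{trans}(2) gives $\Ob^\Gamma_\cF(\cC)=0$.

Conversely, suppose that the FIC is true for $(\Gamma,\cF)$ and that some $H\le\Gamma$ lies in $\cH$ but not in $\cF$. Let $\psi:\tilde H\to H\le\Gamma$ be given by Theorem \ref{lower1}. For every $L\le\tilde H$, Lemma \ref{trans}(1) with $X=EL$ gives $\Ob^L_{\psi^*\cF}(\Sp)=0$. The family $\psi^*\cF$ consists of proper subgroups of $\tilde H$. So Lemma \ref{trans}(2) gives $\Phi^{\tilde H}(\Sp)=0$, a contradiction.

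The proof of (2) is the same, using Theorem \ref{lower2} as well.
\end{proof}

\begin{rem}
The proof shows that the stated conditions on $\cF$ are necessary for every group $\Gamma$. They are sufficient whenever $\Gamma$ satisfies the respective conjecture for $\VC$. The same argument with $\Perf(\Z)$ shows that the known family $\cH$ is optimal for additive coefficients.
\end{rem}

\begin{cor}
Let $M$ be a connected orientable $3$-manifold. For both the FIC and the $\FICs$, the smallest admissible family in $\pi_1(M)$ consists of the infinite cyclic and the finite hyperelementary subgroups.
\end{cor}

\begin{proof}
By Scott's core theorem \cite{Sc}, a virtually cyclic subgroup is the fundamental group of a compact orientable $3$-manifold. By the prime decomposition \cite{He}, it is a free product of torsion free groups and of finite groups which act freely on homotopy $3$-spheres. So it is $\Z$, $D_\infty$, or a finite group whose abelian subgroups are cyclic. A finite group of this kind lies in $\cH^+$ only if it is hyperelementary.
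\end{proof}

In particular the binary tetrahedral, octahedral and icosahedral groups are never needed. If $\pi_1(M)$ is torsion free, the corollary says that the usual family is already optimal for $\pi_1(M)$ itself. For the wreath products the Main Theorem is a strict improvement for every $M$.

\section{Relations in Burnside rings}

An \emph{invariant} is a functor $J$ from $G$-categories to spectra which preserves filtered colimits and takes Karoubi sequences to cofiber sequences. The functors $\Ob^G_\cF$ are invariants.

As usual, applying $J$ to the semiorthogonal decomposition of an arrow category shows that $J$ is additive on cofiber sequences of equivariant exact functors. Hence $K_0(\Fun(BG,\Sp))$ acts on $\pi_*J(\cC)$ by tensor products, naturally in $\cC$ and $J$. For a commutative ring spectrum $R$, the action on $\pi_*J(\cC\otimes\Perf(R))$ extends to $K_0(\Fun(BG,\Perf(R)))$. Tensoring with an object induced from a finite index subgroup $L$ factors through $G/L\otimes\cC$. So such an object acts as zero on $\Ob^G_\cF$ when $L\in\cF$.

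Let $\Omega(G)$ be the Burnside ring of finite $G$-sets. It acts on $\pi_*J(\cC)$ through $S\mapsto\Sigma^\infty_+S$. Let $\varphi_L:\Omega(G)\to\Z$ count $L$-fixed points.

\begin{defn}
An $\Omega(G)$-module is \emph{$q$-small} if each of its elements is killed by some $b$ with $\varphi_G(b)$ prime to $q$.
\end{defn}

This property passes to submodules, quotients and extensions. On $\pi_*\Phi^G(\cC)$ an element $b$ acts as the integer $\varphi_G(b)$. So this module is $q$-small if and only if $\Phi^G(\cC)_{(q)}=0$.

In the rest of this section $J$ and $\cC$ are arbitrary.

\begin{lemma}\label{flag}
Suppose $G$ has a finite quotient $\bar G$ with no abelian normal subgroup of $q$-power index. Then $\pi_*J(\cC)$ is $q$-small.
\end{lemma}

\begin{proof}
Let $x\in\pi_*J(\cC)$. We have $\cC\simeq EG\otimes\cC=\colim_XX\otimes\cC$, where $X$ runs over the $G$-finite subcomplexes of $EG$. So $x$ lies in the image of the projection $\pi:X\otimes\cC\to\cC$ for some $X$. Put $B=X/G$, a finite complex. There is an exact functor
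\[
\Fun(B,\Sp)\to\Fun\bigl(X,\Fun^{\rm ex}(\cC,\cC)\bigr)^{hG}=\Fun^{\rm ex}(X\otimes\cC,\cC)^{hG}
\]
which takes the restriction of $Z\in\Fun(BG,\Sp)$ to $Z\otimes\pi(-)$. Hence any $b\in\Omega(G)$ with zero image in $K_0(\Fun(B,\Sp))$ kills $x$.

The complex regular representation of $\bar G$ defines a vector bundle on $B$ which is trivial on a finite cover. Its rational Chern classes vanish, so its reduced class in $K^0(B)$ has finite order. Therefore some positive multiple of this bundle is trivial. Let $\bar G\subset U(m)$ be the corresponding multiple of the regular representation.

Let $T\subset U(m)$ be the diagonal torus and $\Sigma$ a Sylow $q$-subgroup of the group of permutation matrices. Put $Y=U(m)/(T\rtimes\Sigma)$. Its Euler characteristic $\chi(Y)=m!/|\Sigma|$ is prime to $q$. The closed $\bar G$-manifold $Y$ is a finite $\bar G$-CW-complex \cite{Il}, and the alternating sum of its cells is a class $[Y]\in\Omega(G)$.

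The bundle $X\times_GY\to B$ is trivial, so $b=\chi(Y)-[Y]$ vanishes in $K_0(\Fun(B,\Sp))$. By hypothesis no conjugate of $\bar G$ lies in $T\rtimes\Sigma$. Hence $Y^G=\emptyset$ and $\varphi_G(b)=\chi(Y)$.
\end{proof}

A finite group which does have an abelian normal subgroup of $q$-power index can be written as $A\rtimes Q$, with $A$ abelian of order prime to $q$ and $Q$ a $q$-group. The notation $A\rtimes Q$ has this meaning in Sections 5 and 6.

\begin{lemma}\label{rank}
Suppose $G$ has a quotient $A\rtimes Q$ in which the Sylow $\ell$-subgroup of $A$ is not cyclic. Then $\pi_*J(\cC[1/\ell])$ and $\pi_*J(\cC\otimes\Perf(\Z))$ are $q$-small.
\end{lemma}

\begin{proof}
The $\F_\ell[Q]$-module $A/\ell A$ is semisimple of dimension at least $2$. It has a quotient $W$ which is either irreducible of dimension at least $2$, or a sum of two lines. Let $G$ act affinely on $W$ through $W\rtimes Q$. Let $S$ and $S'$ be the $G$-sets of linear and of affine hyperplanes in $W$, and put
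\[
b=([W]-1)-([S']-[S]).
\]
There are no fixed points in $W$ or $S'$, and there are $0$, $2$ or $\ell+1$ in $S$. So $\varphi_G(b)\in\{-1,1,\ell\}$ is prime to $q$.

For a finite set $Z$, let $I(Z)$ be the fiber of $\Sigma^\infty_+Z\to\bS$. The projections define an equivariant map $I(W)\to\prod_{U\in S}I(W/U)$, and $b$ is the difference of the classes of its source and target. The map is an equivalence after inverting $\ell$, because every nontrivial character of $W$ factors through exactly one $W/U$. So $b$ kills $\pi_*J(\cC[1/\ell])$.

It also follows that the image of $-b$ in $K_0(\Fun(BG,\Perf(\Z)))$ is a sum of classes of finite $\F_\ell[G]$-modules. For two such modules $\operatorname{Tor}^\Z_1(N,N')\cong N\otimes N'$ equivariantly, so $[N][N']=0$. Thus $b^2$ kills $\pi_*J(\cC\otimes\Perf(\Z))$.
\end{proof}

The next lemma adapts the Berman--Witt induction theorem. We allow $p=q$.

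\begin{lemma}\label{frob}
Suppose $G$ has a quotient $\bar G=C\rtimes Q$ as in \textup{(H1)}, with $|C|$ prime to $p$, and that $Q$ does not act on $C$ through powers of $c\mapsto c^p$. Then $\Phi^G(\cC\{p\})=0$.
\end{lemma}

\begin{proof}
Let $\bar C$ be the largest quotient of $C$ of squarefree order. The kernel of the map $\Aut(C)\to\Aut(\bar C)$ of abelian groups has order prime to $q$. So the hypothesis passes to $\bar C$, and we may assume that $|C|$ is squarefree.

Let $\bS_p$ be the $p$-complete sphere. Then $\cC\{p\}\simeq\cC\{p\}\otimes\Perf(\bS_p)$. It therefore suffices to write $1\in K_0(\Fun(B\bar G,\Perf(\bS_p)))$ as a combination of objects induced from proper subgroups.

The category $\Fun(BC,\Mod(\bS_p))$ is a product indexed by the primitive idempotents of $\Z_p[C]$, that is, by the orbits of $\lambda\mapsto\lambda^p$ on the characters of $C$. The group $Q$ permutes the factors. Taking homotopy fixed points, every object of $\Fun(B\bar G,\Mod(\bS_p))$ splits into summands indexed by the $Q$-orbits of idempotents. Each summand is induced from the stabilizer of an idempotent. By hypothesis, the idempotents which belong to faithful characters have proper stabilizers.

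Apply this to $\bS_p[\bar G/Q]$, and let $Z$ be the sum of its faithful summands. For $C'\le C$, the summands on which $C'$ acts trivially add up to $\bS_p[\bar G/C'Q]$. M\"obius inversion gives
\[
[Z]=\sum_{C'\le C}\mu(|C'|)\,[\bS_p[\bar G/C'Q]].
\]
The term with $C'=C$ is $\pm1$. All the other terms, and $[Z]$, are combinations of objects induced from proper subgroups.
\end{proof}

The remaining lemmas are needed for infinite groups.

\begin{lemma}\label{null}
Let $\mathrm{id}=T_0\to T_1\to T_2\to\cdots$ be a sequence of equivariant exact endofunctors of $\cC$ such that $\colim_k\map(x,T_ky)=0$ for all $x,y$. Then every element of $\pi_*J(\cC)$ lies in the image of an equivariant exact functor $U:\cC'\to\cC$ for which $U\to T_kU$ is equivariantly null for some $k$.
\end{lemma}

\begin{proof}
Let $\cD_k$ be the $G$-category of pairs $(x,g:x\to T_kx)$. Its mapping spectra are fibers of maps $\map(x,y)\to\map(x,T_ky)$. So the forgetful functor $\colim_k\cD_k\to\cC$ is an equivalence.

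There are two sections $\cC\to\cD_k$, compatible as $k$ varies. One is given by $\mathrm{id}\to T_k$ and the other by the zero transformation. Let $\cC_k$ be their pullback and $U_k:\cC_k\to\cC$ the first projection. By construction $U_k\to T_kU_k$ is null. Filtered colimits commute with pullbacks, so $\colim_k\cC_k\simeq\cC$. Now use that $J$ preserves filtered colimits.
\end{proof}

The next two lemmas are analogues of results of Weibel \cite{We} and Farrell \cite{F} on Nil groups of rings.

\begin{lemma}\label{torsion}
If $G$ maps onto $\Z$ and $\ell\ne q$, then $\pi_*J(\cC\{\ell\})$ is $q$-small.
\end{lemma}

\begin{proof}
Apply Lemma \ref{null} with all $T_k$ the identity and all maps equal to $\ell$. A given element $x$ then comes from a functor $U:\cC'\to\cC\{\ell\}$ which is killed by some $\ell^k$ as an object of $\cD=\Fun^{\rm ex}(\cC',\cC\{\ell\})^{hG}$.

For monic $f\in\Z[t]$ of degree $d$ with $f(0)=\pm1$, let $P_f$ be the cofiber of $f(t)$ on $\bS[t^{\pm1}]$. This is $\bS^{\oplus d}$, with $t$ acting by the companion matrix of $f$. We have $[P_{fg}]=[P_f]+[P_g]$. Let $G$ act on $P_f$ through $\Z$.

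Restriction along the graph $G\to G\times\Z$ gives a functor $\Fun(B\Z,\cD)\to\cD$. It takes $U^{\oplus d}$, with the companion matrix as automorphism, to $P_f\otimes U$. An object of $\Fun(B\Z,\cD)$ is determined by its underlying object and the homotopy class of the automorphism. So $P_f\otimes U$ depends only on $f$ modulo $\ell^k$.

Now $(t^\ell-1)^{\ell^k}\equiv(t-1)^{\ell^{k+1}}$ modulo $\ell^k$. Hence $b=\ell^k([\Z/\ell]-\ell)$ kills $x$, and $\varphi_G(b)=-\ell^{k+1}$.
\end{proof}

\begin{lemma}\label{deep}
Let $V=F\rtimes\Z$ with $F$ finite. Every element of $\pi_*\Ob^V_\Fin(\cC)$ is killed by $[V/L]$ for all but finitely many subgroups $L$ of finite index.
\end{lemma}

\begin{proof}
Only finitely many $L$ have a given image $m\Z$ in $\Z$. For these, tensoring with $V/L$ factors through the diagonal $\cC\to\Z/m\otimes\cC$. Put $\cD=\cC_{hF}$. By Lemma \ref{trans}(1) and Theorem \ref{bhs}, it suffices to show that each element of $\pi_*\widetilde K\Nil_\alpha(\cD)$ is killed by the diagonal $\Delta_m:\cD\to\Z/m\otimes\cD$ for all large $m$. The same argument will apply to $\alpha^{-1}$.

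Apply Lemma \ref{null}, for the trivial group, to $\Nil_\alpha(\cD)$. Take $T_k(x,f)=(\alpha^kx,\alpha^kf)$, with the transformations given by $f$. We find that the given element comes from a functor $U=(x,f):\cC'\to\Nil_\alpha(\cD)$ such that $f^{(k)}$ is null as a natural transformation. Let $m\ge\max(k,2)$.

The Nil category of $\Z/m\otimes\cD$ consists of nilpotent cyclic diagrams of maps $y_i\to\alpha y_{i+1}$, $i\in\Z/m$. Suppose that a functor into this category has null last arrow $y_{m-1}\to\alpha y_0$. Then it is filtered by the subdiagrams $(0,\dots,0,y_j,\dots,y_{m-1})$. The quotients have zero arrows, so the functor induces zero in $\widetilde K\Nil$.

The functor $\Delta_mU$ has all $y_i=x$ and all arrows equal to $f$. Let $U'$ have $y_i=\alpha^{-i}x$ for $0\le i<m$, with last arrow $\alpha^{1-m}f^{(m)}$ and all other arrows the identity. The maps $\alpha^{-i}f^{(i)}$ define a transformation $U'\to\Delta_mU$. The last arrow of $U'$ is null. So is the last arrow of the cofiber, since there $y_0=0$. By additivity $\Delta_mU$ induces zero.
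\end{proof}

\section{Proof of the Reduction Theorem}

By Lemma \ref{trans}(2) it suffices to prove that $\Ob^V_{\cH^+}(\cC)=0$ for every virtually cyclic group $V$, and that $\Ob^V_\cH(\cC)=0$ if $\cC$ is connective. There are three cases.

\medskip\noindent
\textbf{Case A.} $V$ is finite. By induction on the order and Lemma \ref{trans}(2), it suffices to show that $\Phi^V(\cC)_{(q)}=0$ for every $q$, provided that either $V\notin\cH^+$, or $V\notin\cH$ and $\cC$ is connective.

By Lemma \ref{flag} we may assume $V=A\rtimes Q$. Since $V\notin\cH$, the Sylow $p$-subgroup $P$ of $A$ is noncyclic for some $p\neq q$. Lemma \ref{rank} gives $\Phi^V(\cC[1/p])_{(q)}=0$. It remains to treat $\cC\{p\}$.

Suppose $\cC$ is connective. Then each $\cC_{hL}$ is a filtered union of categories $\Perf(R)$ with $R$ connective. Lemma \ref{wald}, applied to $R\to R\otimes\Z$, gives
\[
\Phi^V(\cC\{p\})_{(q)}\simeq\Phi^V(\cC\{p\}\otimes\Perf(\Z))_{(q)}.
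\]
The right side vanishes by Lemma \ref{rank}.

Suppose instead that $V\notin\cH^+$. If $A$ has a noncyclic Sylow $\ell$-subgroup with $\ell\ne p$, then Lemma \ref{rank} applies, because $\ell$ is invertible on $\cC\{p\}$. Otherwise $A=P\times C$ with $C$ cyclic. As $V$ is not of type (H3), Lemma \ref{frob} applies to the quotient $C\rtimes Q$.

\medskip\noindent
\textbf{Case B.} $V=F\rtimes\Z$ with $F$ finite. Let $\cG$ be the family of subgroups which are finite or of type (H2). By Case A and Lemma \ref{trans}(2), it suffices to show $\Ob^V_\cG(\cC)=0$.

Suppose $0\ne x\in\pi_*\Ob^V_\cG(\cC)$. Choose a maximal ideal $\fm\subset\Omega(V)$ containing the annihilator of $x$. The ring $\Omega(V)$ is integral over $\Z$, so $\fm$ has prime residue characteristic $q$. Let $\mathcal S$ be the set of finite index subgroups $L$ with $[V/L]\notin\fm$. It contains $V$.

The set $\mathcal S$ is finite. Otherwise Lemma \ref{deep} would give $(\pi_*\Ob^V_\Fin(\cD))_\fm=0$ for every $V$-category $\cD$. Lemma \ref{trans}(2) would then give $(\pi_*\Ob^V_\cG(\cC))_\fm=0$, contrary to the choice of $\fm$.

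Let $H$ be a minimal element of $\mathcal S$. Then $H\notin\cG$, since $[V/H]x\neq0$. We claim that $\pi_*J(\cD)$ is $q$-small for every invariant $J$ of $H$-categories and every $\cD$.

Write $H=F'\rtimes\langle t\rangle$ with $F'$ finite, and let $e$ be the order of the action of $t$. By Lemma \ref{flag} we may assume that every finite quotient of $H$ has the form $A\rtimes Q$. Suppose $F'$ is a $q$-group. In the quotient $F'\rtimes\Z/e$, the prime-to-$q$ part of $t$ lies in $A$, and $A$ commutes with $F'$. Then $e$ is a power of $q$ and $H\in\cG$, which is false. So some prime $\ell\ne q$ divides $|F'|$. The quotient $F'\rtimes\Z/e\ell$ now contains $\Z/\ell\times\Z/\ell$. Lemma \ref{rank} for $\cD[1/\ell]$ and Lemma \ref{torsion} for $\cD\{\ell\}$ prove the claim.

Apply the claim to the restriction of $x$, that is, to its image in $\pi_*\Ob^V_\cG(V/H\otimes\cC)=\pi_*\Ob^H_\cG(\cC)$. This image is killed by some $b\in\Omega(H)$ with $\varphi_H(b)$ prime to $q$. Hence $\ind_H^Vb$ kills $x$, and so it lies in $\fm$. But the minimality of $H$ gives
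\[
\ind_H^Vb\equiv\varphi_H(b)\,[V/H]\not\equiv0\pmod\fm .
\]
This contradiction completes Case B.

\medskip\noindent
\textbf{Case C.} $V$ maps onto $D_\infty$ with finite kernel. By Proposition \ref{dihedral} and Lemma \ref{trans}(1), the $\FICs$ is true for $V$ and the family of subgroups with cyclic image. These subgroups are covered by Cases A and B, so Lemma \ref{trans}(2) finishes the proof. \qed

\section{Proof of Theorem \ref{lower1}}

\noindent
\textbf{Case A.} $H=C\rtimes Q$ is of type (H1). Choose distinct primes $\ell_1,\ell_2,\ell_3\equiv1\pmod q$ which do not divide $|H|$. Let $H_i=\Z/\ell_i\rtimes\Z/q$ be nonabelian, and put $\tilde H=H\times H_1\times H_2\times H_3$. Then $\tilde H=\tilde C\rtimes\tilde Q$ is again of type (H1).

Given a prime $p$, choose $i\ne j$ with $\ell_i,\ell_j\ne p$. In the quotient $H_i\times H_j$, the group $(\Z/q)^2$ acts faithfully on $\Z/\ell_i\ell_j$. So it does not act through the powers of one automorphism. By Lemma \ref{frob}, $\Phi^{\tilde H}(\cC\{p\})=0$ for all $p$ and all $\cC$. Inverting the primes one at a time and passing to the colimit, we get
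\[
\Phi^{\tilde H}(\Sp)\simeq\Phi^{\tilde H}(\Perf(\Z))\simeq\Phi^{\tilde H}(\Perf(\Q)).
\]

The spectra $K(\Q L)$ are connective for $L$ finite. So $\pi_0$ of the last term is the rational representation ring of $\tilde H$ modulo the representations induced from proper subgroups. Evaluate characters at a generator $c$ of $\tilde C$; the values are integers.

Consider a character induced from a rational character $\chi$ of a proper subgroup $L$. If $\tilde C\not\le L$, it vanishes at $c$. If $\tilde C\le L$, its value is $[\tilde H:L]\chi(c)$, because $\chi$ is constant on the generators of $\tilde C$. In both cases the value is divisible by $q$. So the trivial representation is nonzero in $\pi_0\Phi^{\tilde H}(\Perf(\Q))$.

\medskip\noindent
\textbf{Case B.} $H$ is of type (H2). Put $\tilde H=H\times(\Z/q)^2=\tilde Q\rtimes\langle t\rangle$ and $n=|\tilde Q|$. We first construct a class in $K_0(\Z\tilde H)$, by the patching which defines Swan's projective modules.

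Let $e\in\Q\tilde Q$ be the idempotent of the trivial representation. Put $\Lambda=\Z\tilde Q$ and $\Lambda'=\Z e\oplus\Lambda(1-e)$. Then $n\Lambda'$ is an ideal of both rings. Adjoining $t^{\pm1}$ gives a Milnor square of twisted Laurent rings. The element $w=1+qet$ is a unit modulo $n\Lambda'$. Let
\[
x=\partial[w]\in K_0(\Z\tilde H)=K_0(\bS[\tilde H])
\]
be its boundary.

The abelianization of $\tilde H$ is $\bar H=A\times\langle t\rangle$, where $q^2$ divides $|A|$ and $|A|$ divides $n$. The group $\tilde H$ is nilpotent, so its proper subgroups have proper images in $\bar H$. Lemma \ref{trans}(1) gives maps
\[
\Phi^{\tilde H}(\Sp)\to\Phi^{\tilde H}(\Perf(\Z))\to\Phi^{\bar H}(\Perf(\Z)).
\]
It suffices to show that $x$ is nonzero in $\pi_0$ of the last term.

For a ring $S$, let $N_i(S)$ be the Nil quotient of $K_i(S[s^{\pm1}])$ in the Bass--Heller--Swan decomposition. It vanishes if $S$ is regular, and it vanishes for $i\le0$ if $S$ is finite. An infinite subgroup of $\bar H$ has the form $L=A'\times\langle s\rangle$, with $s=at^m$, $a\in A$ and $m\ge1$. We have $\pi_i\Ob^L_\Fin(\Perf(\Z))=N_i(\Z A')$.

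Let $\cO'$ be the maximal order of $\Q A'$, and $\cO$ that of $\Q A$. Then $n\cO'\subset\Z A'$. The Mayer--Vietoris sequence of this Milnor square is compatible with the Bass--Heller--Swan decomposition \cite[Chapter XII]{Ba}. It shows that $N_i(\Z A')=0$ for $i<0$, and that
\begin{equation}\label{mv}
N_1(\cO')\oplus N_1(\Z A'/n\cO')\to N_1(\cO'/n)\xrightarrow{\partial}N_0(\Z A')\to0
\end{equation}
is exact. The map $\partial$ is compatible with the inclusion $L\le\bar H$. By Lemma \ref{trans}(2), the group $\pi_0\Phi^{\bar H}(\Perf(\Z))$ is therefore $N_0(\Z A)$ modulo the images of the groups $N_0(\Z A')$ for all proper infinite $L$.

Let $\Tr:\cO\to\Z$ be the trace of the regular representation of $A$. For a unit $v$ of $(\cO/n)[t^{\pm1}]$ put
\[
\theta(v)=\Tr\Bigl(\text{coefficient of $t^1$ in }\ \frac tv\frac{dv}{dt}\Bigr)\in\Z/q^2 .
\]
Composed with the determinant, this is a homomorphism on $K_1$. It vanishes on units which are monomials on each factor of the ring. So it factors through $N_1(\cO/n)$ and kills $N_1(\cO)$. It also kills $N_1(\Z A/n\cO)$, because $\Tr(\Z A)\subset q^2\Z$. By \eqref{mv}, $\theta$ is defined on $N_0(\Z A)$.

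We check that $\theta$ kills the image of each proper $L$. Let $v$ be a unit of $(\cO'/n)[s^{\pm1}]$. If $m\ge2$, the coefficient of $t^1$ is zero. If $m=1$, then $A'\ne A$. The coefficient is $ay$, where $y\in\cO'/n$ is the coefficient of $s^1$ in $(s/v)\,dv/ds$. The element $y$ is nilpotent, since modulo the nilradical $v$ is a monomial on each factor. If $a\notin A'$, then $\Tr(ay)=0$. If $a\in A'$, then $\Tr(ay)$ is $[A:A']$ times the trace of $ay$ on $\cO'/n$. Both factors are divisible by $q$, the second because $ay$ is nilpotent. So $\theta(v)=0$.

Finally, $x$ maps to $\partial[1+qe_At]$, where $e_A\in\cO$ is the idempotent of the trivial representation. Hence $\theta(x)=\Tr(qe_A)=q\ne0$ in $\Z/q^2$. \qed

\section{Proof of Theorem \ref{lower2}}

Let $H=(P\times C)\rtimes Q$ be of type (H3). The group $P$ is a quotient of a nonzero finite free $(\Z/p^k)[Q]$-module for some $k\geq1$. Replacing $H$ by a group which maps onto it, we may assume $P\cong(\Z/p^k)^n$ with $n\ge1$. We will show $\Phi^H(\cC)\ne0$ for a suitable $\cC$. Put $\bar H=H/P=C\rtimes Q$, a group of order prime to $p$.

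Let $\kappa$ be the perfect closure of $\F_p(z_g:g\in Q)$, with $Q$ permuting the variables. Let $E$ be the Lubin--Tate spectrum of the Honda formal group of height $n$ over $\kappa$. By the Goerss--Hopkins--Miller theorem, in the form \cite[Theorem 5.0.2]{Lu}, $E$ is a commutative ring spectrum which is functorial in $\kappa$. Its homotopy is
\[
\pi_*E=E^0[u^{\pm1}],\qquad E^0=W(\kappa)[[u_1,\dots,u_{n-1}]],\qquad |u|=2.
\]
So $H$ acts on $E$ through $Q$. We take $u$, the $u_i$ and a complex orientation from the Lubin--Tate spectrum over $\F_p$, so that they are invariant.

Put $I=(p,u_1,\dots,u_{n-1})$. Braces will again denote subcategories on which the given elements act nilpotently. Let $\cC=\Perf(E)\{I\}$. For $X\in\cC$ put $\chi(X)=\operatorname{length}\pi_0X-\operatorname{length}\pi_1X$. We need two lemmas.

\begin{lemma}\label{beta}
There is a homomorphism $\beta$ from $\pi_0\Phi^{\bar H}(\cC)_{(q)}$ to a field of characteristic $q$ with the following properties. Its value on $K_0(\cC_{h\bar H})$ depends only on the restriction to $K_0(\cC_{hC})$, and $\beta[X]=\chi(X)$ if $C$ acts trivially on $\pi_*X$.
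\end{lemma}

\begin{proof}
We first show that $K(\cC_{hL})[1/p]$ is connective for all $L\le\bar H$. Put $\cD=\Perf(\tau_{\ge0}E\rtimes L)$. There is a Karoubi sequence $\cD\{I,u\}\to\cD\{I\}\to\cC_{hL}$, so it suffices to treat the first two terms. We use the theorem that a category with a bounded $t$-structure and noetherian heart has connective $K$-theory \cite[Theorem 1.2]{AGH}.

The ring $E^0[u]$ is regular and $|L|$ is invertible in it. So $\cD\{I,u\}$ consists of all modules whose homotopy has finite total length, and it has such a $t$-structure.

The spectrum $K(\cD\{I\})$ is the total fiber of the cube formed by the spectra $K(\cD[u_j^{-1}:j\in S]\{p\})$, for $S\subset\{1,\dots,n-1\}$. By Lemma \ref{wald}, after inverting $p$ it agrees with $K(\Perf(E^0\rtimes L)\{I\})$. This last category also has such a $t$-structure, since $E^0\rtimes L$ is noetherian of finite global dimension.

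It follows that $\pi_0\Phi^{\bar H}(\cC)_{(q)}$ is $K_0(\cC_{h\bar H})_{(q)}$ modulo the objects induced from proper subgroups.

For $X\in\cC_{h\bar H}$, the composition factors of $\pi_0X$ and $\pi_1X$ are $\kappa[C]$-modules. Let $\beta[X]$ be the value at a generator of $C$ of the Brauer character of $\pi_0X-\pi_1X$, reduced modulo a prime above $q$. This is additive in $X$. Suppose $X$ is induced from $X'\in\cC_{hL}$ with $L$ proper. If $C\not\le L$, the character value is zero.

Now let $C\le L$. Since $\F_p$ is algebraically closed in $\kappa$, the simple $\kappa[C]$-modules are extended from the simple $\F_p[C]$-modules. Each of them is preserved by the action of $\bar H$ on $\kappa[C]$, because $Q$ acts on $C$ through powers of $c\mapsto c^p$. Hence $\beta[X]$ is $[\bar H:L]$ times the corresponding value for $X'$, and so it vanishes.
\end{proof}

\begin{lemma}\label{koszul}
There are $T,T'\in\cC_{hH}$, inflated from $H/C$, such that $\chi(T_{hP})-\chi(T'_{hP})=1$, and such that $T$ and $T'$ have equivalent restrictions to $B\times C$ for every proper subgroup $B<P$.
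\end{lemma}

\begin{proof}
Put $R=E^0(BP)$. Let $x_\lambda\in R$ be the Euler class of a character $\lambda$ of $P$, and let $x_1,\dots,x_n$ belong to a basis of the characters. The cohomology $E^*(BP)$ is even, and
\[
R=E^0[[x_1,\dots,x_n]]/([p^k](x_1),\dots,[p^k](x_n))
\]
is finite and free over $E^0$ \cite[Section 5]{HKR}. So $R$ is a Cohen--Macaulay local ring of dimension $n$ with residue field $\kappa$. Also $\pi_0E^{h(P\rtimes Q)}=R^Q$. The element $y=\prod_{\lambda\ne1}x_\lambda$ lies in $R^Q$ and restricts to zero on every proper subgroup of $P$.

Let $D$ be the image of $R$ in $R[1/y]$. We recall Drinfeld's argument \cite{Dri} that $D$ is regular of dimension $n$. Over an algebraic closure of the fraction field of $E^0$, the $p^k$-torsion of the formal group is $(\Z/p^k)^n$. A basis gives a point of $R$ at which $y\ne0$, so $D\ne0$. As $D$ is finite and torsion free over $E^0$, it has dimension $n$.

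The $p^n$ elements $x_\lambda$ with $\lambda^p=1$ are roots of $[p](X)$, and their differences are not zero divisors in $D$. So $\prod(X-x_\lambda)$ divides $[p](X)$ over $D$. Modulo $(x_1,\dots,x_n)$, it follows that $X^{p^n}$ divides $[p](X)$. This forces $p,u_1,\dots,u_{n-1}$ to vanish in $D/(x_1,\dots,x_n)$. Thus the $x_i$ generate the maximal ideal $\fm_D$, and $D$ is regular.

The group $Q$ acts faithfully on $\kappa$. By Galois descent $\fm_R/\fm_R^2$ is spanned by invariant vectors, and these lift to invariants by averaging. So $\fm_R^Q$ generates $\fm_R$. We can therefore choose $f_1,\dots,f_n\in\fm_R^Q$ such that
\begin{itemize}
\item $f_1,\dots,f_n$ is a system of parameters of $R$, and it generates $\fm_D$;
\item $f_1,\dots,f_{n-1},y$ is a system of parameters of $D$.
\end{itemize}
Indeed, $f_i$ has to avoid the minimal primes of $(f_1,\dots,f_{i-1})R$, those of $(y,f_1,\dots,f_{i-1})D$ if $i<n$, and the single further ideal $\fm_D^2+(f_1,\dots,f_{i-1})D$. None of their preimages in $R^Q$ contains $\fm_R^Q$, so prime avoidance applies.

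The ring $D/(f_1,\dots,f_{n-1})$ is a discrete valuation ring with uniformizer $f_n$. In it $y$ has finite valuation $v$. Put
\[
\mathbf f=(f_1,\dots,f_{n-1},f_n^{v+1}),\qquad\mathbf f'=(f_1,\dots,f_{n-1},f_n^{v+1}+y).
\]
Both are systems of parameters of $D$ and of $R/y$, and hence of $R$.

Koszul Euler characteristics are additive in the module. The kernel of $R\to D$ has a finite filtration with quotients killed by $y$, so $\mathbf f$ and $\mathbf f'$ have the same Euler characteristic on it. On $D$ their Euler characteristics are $v+1$ and $v$. Since $R$ is Cohen--Macaulay,
\begin{equation}\label{len}
\operatorname{length}R/(\mathbf f)-\operatorname{length}R/(\mathbf f')=1.
\end{equation}

In $\Mod(E)^{h(P\rtimes Q)}$, let $T$ be the tensor product of the cofibers of the entries of $\mathbf f$, regarded as endomorphisms of the unit. Define $T'$ in the same way from $\mathbf f'$, and inflate both objects to $H$. Their underlying modules lie in $\cC$. Their restrictions to $B\times C$ agree for $B<P$, since $y$ restricts to zero there.

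We show that $T$ is compact; the argument for $T'$ is the same. Over $P$ each $x_i$ acts nilpotently on $T$. So $T$ lies in the thick subcategory generated by the iterated cofiber $T/(x_1,\dots,x_n)$. By the Thom isomorphism this is a shift of $T\otimes Z_+$, where $Z$ is the product of the unit circles in the basis characters. Since $Z$ is a finite free $P$-complex, $T|_P$ lies in the thick subcategory generated by objects induced from $\cC$. The index $[H:P]$ is invertible in $E^0$, so $T$ is a retract of the object induced from $T|_P$. Hence $T\in\cC_{hH}$.

The same description of $T|_P$ shows that the norm $T_{hP}\to T^{hP}$ is an equivalence. As $\mathbf f$ is a regular sequence in $R$, we get $\pi_0T_{hP}=R/(\mathbf f)$ and $\pi_1T_{hP}=0$. The corresponding statement holds for $T'$, and \eqref{len} finishes the proof.
\end{proof}

We can now prove the theorem. Let $\cG$ be the family of subgroups of $H$ which do not map onto $\bar H$. By Lemma \ref{trans}(1), taking $P$-orbits gives a map $\Ob^H_\cG(\cC)\to\Phi^{\bar H}(\cC)$. Let $\beta'$ be the composite of the induced map on $\pi_0$ with $\beta$. Put $x=[T]-[T']$. The two lemmas give $\beta'(x)=1$.

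Whether a subgroup $L$ contains $P$ depends only on the smallest normal subgroup of $L$ of $q$-power index. By Dress's description of idempotents \cite{Dre}, there is therefore an idempotent $\varepsilon\in\Omega(H)_{(q)}$ with $\varphi_L(\varepsilon)=1$ if $P\le L$, and $\varphi_L(\varepsilon)=0$ otherwise.

The restriction of $1-\varepsilon$ to $P\times C$ is a combination of orbits whose isotropy groups do not contain $P$. These orbits kill the restriction of $x$, by Lemma \ref{koszul}. Since $\beta'$ on $K_0(\cC_{hH})$ depends only on the restriction to $P\times C$, we get $\beta'(\varepsilon x)=1$. Thus $\varepsilon x\ne0$ in $\pi_0\Ob^H_\cG(\cC)_{(q)}$.

A proper subgroup $L<H$ either lies in $\cG$ or does not contain $P$. In the first case $\Ob^L_\cG(\cC)=0$, and in the second $\varepsilon$ restricts to zero on $L$. By Lemma \ref{trans}(2), the map
\[
\varepsilon\,\pi_*\Ob^H_\cG(\cC)_{(q)}\to\varepsilon\,\pi_*\Phi^H(\cC)_{(q)}
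\]
is an isomorphism. Hence $\Phi^H(\cC)\ne0$. \qed

\begin{thebibliography}{ELPUW}

\bibitem[AGH]{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

\bibitem[Ba]{Ba} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[BFL]{BFL} A. Bartels, F.T. Farrell and W. L\"uck, \emph{The Farrell--Jones Conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BG]{BG} J.C. Becker and D.H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975).

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[BKW]{BKW} U. Bunke, D. Kasprowski and C. Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.

\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{Induction theorems and isomorphism conjectures for $K$- and $L$-theory}, Forum Math. 19 (2007).

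\bibitem[CMNN]{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, arXiv:2011.08233.

\bibitem[DKR]{DKR} J.F. Davis, Q. Khan and A. Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. 11 (2011).

\bibitem[DQR]{DQR} J.F. Davis, F. Quinn and H. Reich, \emph{Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. 4 (2011).

\bibitem[Dre]{Dre} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).

\bibitem[Dri]{Dri} V.G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974).

\bibitem[ELPUW]{ELPUW} N.-E. Enkelmann, W. L\"uck, M. Pieper, M. Ullmann and C. Winges, \emph{On the Farrell--Jones conjecture for Waldhausen's $A$-theory}, Geom. Topol. 22 (2018).

\bibitem[F]{F} F.T. Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. 65 (1977).

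\bibitem[FJ]{FJ} F.T. Farrell and L.E. Jones, \emph{Isomorphism conjectures in algebraic $K$-theory}, J. Amer. Math. Soc. 6 (1993).

\bibitem[He]{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[HKR]{HKR} M.J. Hopkins, N.J. Kuhn and D.C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Il]{Il} S. Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).

\bibitem[KK]{KK} D. Kirstein and C. Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}, arXiv:2410.22877.

\bibitem[Lu]{Lu} J. Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem[Q]{Q} F. Quinn, \emph{Algebraic $K$-theory over virtually abelian groups}, J. Pure Appl. Algebra 216 (2012).

\bibitem[R1]{R1} S.K. Roushon, \emph{The Farrell--Jones isomorphism conjecture for $3$-manifold groups}, J. K-Theory 1 (2008); arXiv:math/0405211.

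\bibitem[R2]{R2} S.K. Roushon, \emph{The isomorphism conjecture for $3$-manifold groups and $K$-theory of virtually poly-surface groups}, J. K-Theory 1 (2008); arXiv:math/0408243.

\bibitem[Sc]{Sc} G.P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) 7 (1973).

\bibitem[UW]{UW} M. Ullmann and C. Winges, \emph{On the Farrell--Jones conjecture for algebraic $K$-theory of spaces: the Farrell--Hsiang method}, Ann. K-Theory 4 (2019).

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}, Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978.

\bibitem[We]{We} C.A. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981.

\end{thebibliography}
\end{document}
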